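\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Hamilton cycle space of robustly Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is Hamilton-generated if its Hamilton cycles span its cycle space over $\mathbb{F}_2$ (or the even part of that space, when the number of vertices is even). Several sufficient conditions for Hamiltonicity are known to imply this property, each by a separate argument. We show that sufficiently robust Hamiltonicity implies it, whatever its cause. If an $n$-vertex graph with minimum degree $\delta$ stays Hamiltonian after the deletion of any set of at most $Cn/\delta$ vertices, where $C$ is an absolute constant, then it is Hamilton-generated and Hamilton-connected. In particular, tolerating the deletion of $O(\sqrt{n})$ vertices always suffices. Both bounds are optimal up to a constant factor, even among graphs which stay Hamilton-connected after the deletions.

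We also give a general criterion which applies to graphs of bounded degree. As consequences, we answer two questions of Hefetz and Krivelevich, on randomly perturbed graphs with small independence number and on $(n,d,\lambda)$-graphs of constant degree.
\end{abstract}

\section{Introduction}

Identify sets of edges of an $n$-vertex graph $G$ with their incidence vectors over $\mathbb{F}_2$. The cycles of $G$ span the \emph{cycle space} $\mathcal{C}(G)$. We write $\mathcal{C}_n(G)$ for the span of the Hamilton cycles, and $\mathcal{C}^{\mathrm{ev}}(G)$ for the subspace of those members of $\mathcal{C}(G)$ which have an even number of edges. We call $G$ \emph{Hamilton-generated} if $\mathcal{C}_n(G)$ is as large as parity allows: $\mathcal{C}_n(G) = \mathcal{C}(G)$ for odd $n$, and $\mathcal{C}_n(G) = \mathcal{C}^{\mathrm{ev}}(G)$ for even $n$.

Many graphs which are Hamiltonian for a natural reason have this stronger property. Alspach, Locke, and Witte~\cite{ALW} proved it for connected Cayley graphs on abelian groups of odd order. For odd $n$ and minimum degree near $n/2$, it was established with increasing precision by Heinig~\cite{Heinig1}, by Christoph, Nenadov, and Petrova~\cite{CNP}, and by Hou and Yin~\cite{HY}. Work on the binomial random graph~\cite{Heinig2, CNP, HK1} recently led to a hitting time theorem~\cite{ZSC}. Hefetz and Krivelevich treated random regular graphs of large degree and randomly perturbed dense graphs~\cite{HK2}, as well as strengthened forms of the Chv\'atal--Erd\H{o}s and McDiarmid--Yolov conditions~\cite{HK3}. In~\cite{HK2} they place these questions within a wider theme: sufficient conditions for Hamiltonicity, perhaps after a slight strengthening, tend to give much more than one Hamilton cycle.

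Each of these proofs uses the particular condition under study. It is natural to ask whether this is necessary, or whether a Hamiltonian graph with some room to spare is always Hamilton-generated. A classical measure of such room is due to Chartrand, Kapoor, and Lick~\cite{CKL}. A graph $G$ is \emph{$k$-Hamiltonian} if $G \setminus S$ is Hamiltonian for every set $S$ of at most $k$ vertices. A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path, and \emph{$k$-Hamilton-connected} graphs are defined in the same way as $k$-Hamiltonian ones. We determine, up to a constant factor, how large $k$ has to be.

\begin{theorem} \label{th::main}
There exists a constant $C$ such that every $k$-Hamiltonian graph $G$ on $n$ vertices with $k \geq Cn/\delta(G)$ is Hamilton-generated and Hamilton-connected. In particular, this holds whenever $k \geq \sqrt{Cn}$.
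\end{theorem}

The last assertion follows from the first because a $k$-Hamiltonian graph has minimum degree at least $k+2$. No expansion or pseudorandomness is assumed, and nothing is assumed about which edges the Hamilton cycles use. For graphs of linear minimum degree, a constant value of $k$ is enough. Thus any theorem which proves the Hamiltonicity of such graphs, with enough slack to allow that many deletions, also proves that they are Hamilton-generated.

One might expect an absolute constant $k$ to suffice for all graphs, at least if Hamiltonicity is replaced by Hamilton-connectivity. This is false.

\begin{theorem} \label{th::sharp}
For all integers $k \geq 1$, $d \geq 200k$, and $n \geq 4000kd$, there exists a $k$-Hamilton-connected graph on $n$ vertices, with minimum degree at least $d$, which is not Hamilton-generated.
\end{theorem}

For every $\sqrt{n} \leq d \leq n/4000$ one may take $k = \lfloor n/(4000d) \rfloor$. Taking $d = 200k$ instead allows $k = \lfloor \sqrt{n}/1000 \rfloor$. Hence both bounds in Theorem~\ref{th::main} have the correct order of magnitude.

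Our first application concerns randomly perturbed graphs. Bohman, Frieze, and Martin~\cite{BFM} showed that if $\delta(H) > \gamma n$ and $\alpha(H) \leq \gamma^2 n/2$, then adding $\omega(1)$ random edges makes $H$ Hamiltonian asymptotically almost surely (a.a.s. for short). It was asked in~\cite{HK2} whether the same or similar conditions make it Hamilton-generated. The same conditions do.

\begin{corollary} \label{cor::perturbed}
For every $0 < \gamma < 1$ there exists $K$ such that every $K$-connected $n$-vertex graph with minimum degree at least $\gamma n$ and independence number at most $\gamma^2 n$ is Hamilton-generated. Consequently, if $H$ is an $n$-vertex graph with $\delta(H) \geq \gamma n$ and $\alpha(H) \leq \gamma^2 n$, and $G \sim \mathbb{G}(n,p)$ with $p = \omega(n^{-2})$, then $H \cup G$ is a.a.s. Hamilton-generated.
\end{corollary}

The hypothesis of Theorem~\ref{th::main} can only hold when $\delta(G) \geq \sqrt{Cn}$. For sparser graphs we have a second general criterion, with a different kind of slack and no condition involving $n$.

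\begin{theorem} \label{th::halves}
Let $V(G) = A \cup B$ be a partition such that $G[A]$ and $G[B]$ are $1$-Hamilton-connected and the bipartite graph $G[A,B]$ is $4$-connected. Then $G$ is Hamilton-generated.
\end{theorem}

Together with the Hamilton-connectivity of expanders~\cite{DMMPS}, this answers another question from~\cite{HK2}, where the following was obtained for odd $n$ under the additional assumption $d \geq C \log n/\log(d/\lambda)$.

\begin{corollary} \label{cor::ndlambda}
There exists $\varepsilon > 0$ such that every $(n,d,\lambda)$-graph with $d \geq 1$ and $\lambda \leq \varepsilon d$ is Hamilton-generated.
\end{corollary}

Section~\ref{sec::prelim} contains notation and tools, including the identity behind both criteria. We prove Theorem~\ref{th::main} in Section~\ref{sec::main} and Theorem~\ref{th::sharp} in Section~\ref{sec::sharp}. Theorem~\ref{th::halves} and the two corollaries are proved in Section~\ref{sec::applications}, and Section~\ref{sec::open} lists some open problems.

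\section{Preliminaries and tools} \label{sec::prelim}

Graphs are finite and simple unless we speak of a multigraph. We write $\delta(G)$ for the minimum degree, $\alpha(G)$ for the independence number, $N_G(u)$ for the neighbourhood of a vertex $u$, and $N_G(X)$ for the set of vertices outside $X$ which have a neighbour in $X$. The length of a path is its number of edges. We do not try to optimise constants.

Let $\mathcal{D}(G)$ be the space of all sums of an even number of Hamilton cycles of $G$. Clearly $\mathcal{D}(G) \subseteq \mathcal{C}^{\mathrm{ev}}(G)$. If $G$ is Hamiltonian and $\mathcal{D}(G) = \mathcal{C}^{\mathrm{ev}}(G)$, then $G$ is Hamilton-generated. This is immediate for even $n$, and for odd $n$ any one Hamilton cycle supplies the missing dimension. In both of our criteria we prove that $\mathcal{D}(G) = \mathcal{C}^{\mathrm{ev}}(G)$.

The parity-switcher method of~\cite{CNP} produces two Hamilton cycles whose sum is a given even cycle $Z$. To do so, it joins prescribed pairs of vertices of $Z$ by disjoint paths. We use $|Z|$ Hamilton cycles instead, and then no pairs need to be prescribed.

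\begin{lemma} \label{lem::telescope}
Let $V(G) = A \cup B$ be a partition, let $Z$ be a cycle of $G[A,B]$, and let $st$ be an edge with $s \in A \setminus V(Z)$ and $t \in B \setminus V(Z)$. Suppose that $G[A]$ has a Hamilton path from $s$ to each vertex of $A \cap V(Z)$, and that $G[B]$ has a Hamilton path from $t$ to each vertex of $B \cap V(Z)$. Then $Z \in \mathcal{D}(G)$.
\end{lemma}

\begin{proof}
For each $v \in V(Z)$ fix such a path $P_v$ ending at $v$. For every edge $ab$ of $Z$, the sum $st + P_a + ab + P_b$ is a Hamilton cycle of $G$. Add up these $|Z|$ cycles. Every $P_v$ occurs twice and $st$ occurs $|Z|$ times, which is even. What remains is $Z$.
\end{proof}

The two remaining tools are only needed for the corollaries. A graph is \emph{$t$-tough} if, for every set $Y$ whose deletion disconnects it, the number of resulting components is at most $|Y|/t$.

\begin{theorem} [\cite{BBHV}] \label{th::tough}
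Let $t > 0$. Every $t$-tough graph on $n \geq 3$ vertices with minimum degree greater than $n/(t+1) - 1$ is Hamiltonian.
\end{theorem}

A graph $G$ on $m \geq 3$ vertices is a \emph{$c$-expander} if $|N_G(X)| \geq c|X|$ whenever $|X| < m/(2c)$, and any two disjoint sets of at least $m/(2c)$ vertices are joined by an edge.

\begin{theorem} [Theorem 7.1 in~\cite{DMMPS}] \label{th::expander}
If $c$ is sufficiently large, then all $c$-expanders are Hamilton-connected.
\end{theorem}

\section{Robustly Hamiltonian graphs} \label{sec::main}

This section is devoted to Theorem~\ref{th::main}. Throughout, $G = (V,E)$ has $n$ vertices, $\delta = \delta(G)$, and $N = n/\delta \geq 1$. For $K \geq 1$, we call $G$ \emph{$K$-robust} if $G \setminus S$ is Hamiltonian whenever $|S| \leq 10KN$.

The main step is Lemma~\ref{lem::flexible}. It places any $O(N)$ given vertices in a set $Q$ of size $O(N)$, so that each of them is the end of a Hamilton path of $G[Q]$ from a fixed root. We use such sets twice: to pass from Hamiltonicity to Hamilton-connectivity, and as the set $A$ in Lemma~\ref{lem::telescope}. We begin with some simple consequences of robustness.

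\begin{lemma} \label{lem::basic}
If $G$ is $K$-robust, then $n > \delta > 10KN$. Moreover, for every $S \subseteq V$ with $|S| \leq KN$, the graph $G \setminus S$ is connected and non-bipartite, has minimum degree at least $0.9\delta \geq \sqrt{n}$, and has diameter less than $4N$.
\end{lemma}

\begin{proof}
If $\delta \leq 10KN$, then an allowed deletion isolates a vertex, which is impossible. So $\delta > 10KN$, and thus $\delta^2 > 10n$ and $|S| < \delta/10$. This gives the degree bound. For any $v \notin S$, both $G \setminus S$ and $G \setminus (S \cup \{v\})$ are Hamiltonian, and one of them has odd order. Hence $G \setminus S$ is connected and contains an odd cycle. Taking every third vertex of a shortest path in $G \setminus S$ gives pairwise disjoint neighbourhoods, so the diameter is less than $3n/(0.9\delta) < 4N$.
\end{proof}

\begin{lemma} \label{lem::short}
If $G$ is $30$-robust, then $\mathcal{C}^{\mathrm{ev}}(G)$ is spanned by even cycles of length at most $26N$.
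\end{lemma}

\begin{proof}
Let $|S| \leq 30N$. The fundamental cycles of a breadth-first search tree of $G \setminus S$ have length at most $9N$ and span $\mathcal{C}(G \setminus S)$. In particular, one of them is odd. Taking $S = \varnothing$, we see that it suffices to treat a sum $O + O'$ of two odd cycles of length at most $9N$. There is a third such cycle $O''$ which is vertex-disjoint from both, and $O + O' = (O + O'') + (O' + O'')$. So we may assume that $O$ and $O'$ are vertex-disjoint.

Two applications of Lemma~\ref{lem::basic} give two vertex-disjoint paths from $O$ to $O'$, each of length less than $4N$ and with no internal vertex on $O \cup O'$. Their ends split each of $O$ and $O'$ into an odd arc and an even arc. The two paths form an even cycle with a suitable arc of $O$ and a suitable arc of $O'$, and they form another even cycle with the two remaining arcs. These cycles have length at most $26N$ and their sum is $O + O'$.
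\end{proof}

The next lemma provides the freedom to move the end of a path.

\begin{lemma} \label{lem::matching}
Let $a \geq 1$, let $G$ be $14a$-robust, and let $X, P \subseteq V$ be disjoint sets with $|X| + |P| \leq aN$. Then there is a set $T$ of odd size, with $P \subseteq T \subseteq V \setminus X$ and $|T| \leq 13aN$, such that $G[T \setminus \{p\}]$ has a perfect matching for every $p \in P$.
\end{lemma}

\begin{proof}
We grow sets $O \subseteq T$ such that $G[T \setminus \{o\}]$ has a perfect matching for every $o \in O$. Initially both consist of one vertex outside $X \cup P$. If $o \in O$ and $o x_1 \ldots x_{2j}$ is a path whose vertices other than $o$ lie outside $T$, then we may \emph{extend} along it, adding $x_1, \ldots, x_{2j}$ to $T$ and $x_{2j}$ to $O$. This preserves the matching property, and $|T|$ stays odd. We will always have $|T| \leq 13aN$, so Lemma~\ref{lem::basic} applies to $W := X \cup P \cup T$, and $|W| < \delta/10$.

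Let $D$ be the set of all vertices which have a neighbour in $O$. A vertex outside $W$ is \emph{rich} if it has at least $\delta/2$ neighbours in $D$, and \emph{poor} otherwise. We claim that if a poor vertex exists, then we can extend along a path of length $2$ or $4$ which ends at a poor vertex and avoids $X \cup P$.

Pick a path $o y_0 u_0$ with $o \in O$ and $y_0, u_0 \notin W$. If $u_0$ is poor, we are done. Otherwise, since $G \setminus W$ is connected and non-bipartite, it contains a walk of even length from $u_0$ to a poor vertex. Hence some rich vertex $u$ and some poor vertex $u'$ have a common neighbour $y' \notin W$. As $u$ is rich, it has a neighbour $y \in D \setminus (W \cup \{y', u'\})$. Extend along $o' y u y' u'$, where $o' \in O$ is adjacent to $y$. This proves the claim.

Every such extension adds more than $\delta/2$ vertices to $D$. So after fewer than $2N$ extensions all vertices outside $W$ are rich, and they stay rich as $O$ grows. Now treat the vertices $p \in P$ one at a time. Choose a path $p y' u$ with $y', u \notin W$, then a neighbour $y \in D \setminus (W \cup \{y'\})$ of $u$, and then a neighbour $o \in O$ of $y$. Extend along $o y u y' p$. In the end $P \subseteq O$ and $|T| \leq 1 + 8N + 4|P| \leq 13aN$.
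\end{proof}

If the vertices of $T$ and one further root are paired up by disjoint paths, then each matching from Lemma~\ref{lem::matching} gives a path together with some cycles. We will merge these using comparators. This use of comparators, and their construction from even cycles, come from the sorting network method; see~\cite{HMMP}, and the Hamilton routers of Bowtell, Montgomery, M\"uyesser, and Pokrovskiy as presented in~\cite{Muyesser}.

\begin{definition} \label{def::hub}
A \emph{comparator} is a vertex set $Y$ with four distinct \emph{terminals} $u_1, u_2, v_1, v_2 \in Y$ and two \emph{states}. Each state is a pair of vertex-disjoint paths with vertex set $Y$. In one state the paths join $u_1$ to $v_1$ and $u_2$ to $v_2$; in the other they join $u_1$ to $v_2$ and $u_2$ to $v_1$.

A \emph{hub} consists of the following.
\begin{enumerate}
\item [\emph{(H1)}] Pairwise disjoint comparators $Y_1, \ldots, Y_{11}$.
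\item [\emph{(H2)}] For each $1 \leq j \leq 10$, a \emph{chain path} from a terminal of $Y_j$ to a terminal of $Y_{j+1}$. These paths have $20$ distinct ends, and the other $24$ terminals are called \emph{ports}.
\item [\emph{(H3)}] For every two ports, a \emph{spare path} joining them.
\end{enumerate}
The interiors of the paths in \emph{(H2)} and \emph{(H3)} are disjoint from each other and from the comparators.
\end{definition}

We need a hub of bounded size close to any given vertex. The nested breadth-first searches in the next proof follow an idea of Kostochka and Pyber~\cite{KP}.

\begin{lemma} \label{lem::hub}
There exist constants $L$ and $n_0$ such that the following holds for $n \geq n_0$. Let $\Gamma$ be a graph with at most $n$ vertices and minimum degree at least $\sqrt{n}$, and let $x \in V(\Gamma)$. Then $\Gamma$ contains a hub with at most $L$ vertices, all at distance at most $L$ from $x$.
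\end{lemma}

\begin{proof}
Put $t = 33 + 10 + \binom{24}{2}$ and $\eta = 1/(8t)$. We first prove the following statement.

\medskip
\noindent $(*)$ \emph{Let $J$ be a bipartite graph with at most $n$ vertices and minimum degree at least $d \geq n^{1/4}$, and let $z \in V(J)$. Then $J$ has a subgraph $J'$ with minimum degree at least $d n^{-\eta}/32$, any two of whose vertices are joined in $J$ by a path of length at most $16t+2$ with no internal vertex in $J'$. Moreover, $J'$ and these paths lie within distance $8t+1$ of $z$.}
\medskip

Let $\Lambda_i$ be the set of vertices at distance $i$ from $z$; these sets are independent. Let $i$ be the least index with $|\Lambda_{i+1}| \leq n^{\eta} |\Lambda_i|$. Then $1 \leq i \leq 8t$ and $|\Lambda_{i-1}| \leq |\Lambda_i|$. For some $j \in \{i-1, i\}$, the graph between $\Lambda_j$ and $\Lambda_{j+1}$ has $m \geq d|\Lambda_i|/2$ edges. It has $v \leq 2n^{\eta}|\Lambda_i|$ vertices, so $m \geq d n^{-\eta} v/4 \geq 2v$.

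Fix a breadth-first search tree rooted at $z$. At least $m/2$ of the $m$ edges are not in this tree. Let $\Lambda'$ be a uniformly random subset of $\Lambda_j$, and let $U$ consist of $\Lambda'$ and the vertices of $\Lambda_{j+1}$ whose parent is not in $\Lambda'$. Each of the non-tree edges lies inside $U$ with probability $1/4$. Hence some outcome $U$ spans at least $m/8 \geq d n^{-\eta}|U|/32$ edges, and then $J[U]$ has a subgraph $J'$ of the required minimum degree. No proper ancestor of a vertex of $U$ belongs to $U$, so the tree paths between vertices of $J'$ have the required properties. This proves $(*)$.

Let $J_0$ be a spanning bipartite subgraph of $\Gamma$ with minimum degree at least $\sqrt{n}/2$. Apply $(*)$ repeatedly to obtain $J_0 \supseteq J_1 \supseteq \ldots \supseteq J_t$, with $z = x$ the first time and $z$ arbitrary afterwards. All these graphs have minimum degree at least $n^{3/8}/(2 \cdot 32^t) \geq n^{1/4}$. Given a list of at most $t$ pairs of vertices of $J_t$, we can join the $i$th pair by a path of $J_{i-1}$ whose interior avoids $J_i$. These interiors are disjoint from each other and from $J_t$. The paths have length at most $16t+2$, and both they and $J_t$ lie within distance $8t+1$ of $x$.

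After deleting at most $100$ vertices from $J_t$, there is still a cycle of length at most $10$. Otherwise the paths of length $5$ from one vertex would have at least $(n^{1/4} - 101)^5 > n$ distinct ends. Thus $J_t$ contains $11$ disjoint even cycles of length at most $10$.

Let $c_1 \ldots c_{2h}$ be one of them. Join $c_i$ to $c_{2h+2-i}$ by a path for each $3 \leq i \leq h$; this takes at most three paths. Together with one perfect matching of the cycle, these paths form the edge $c_1 c_2$ and a path from $c_{2h}$ to $c_{h+1}$. With the other perfect matching, they form the edge $c_1 c_{2h}$ and a path from $c_2$ to $c_{h+1}$. So we obtain a comparator with $(u_1, u_2, v_1, v_2) = (c_1, c_{h+1}, c_2, c_{2h})$. The eleven comparators, the chain paths, and the spare paths require at most $t$ pairs to be joined in total, which completes the proof.
\end{proof}

We now come to the main step. The connections in its proof form two spanning trees on the hubs. One gives connectivity and the other corrects parities, as in Jaeger's construction of spanning Eulerian subgraphs~\cite{Jaeger}; see~\cite{Anon} for another recent use of this device.

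\begin{lemma} \label{lem::flexible}
For every $a \geq 1$ there exists $K = K(a) \geq a$ such that the following holds in every $K$-robust graph $G$. Let $X$, $P$, and $\{s\}$ be pairwise disjoint vertex sets with $|X| + |P| \leq aN$. Then there is a set $Q$, with $P \cup \{s\} \subseteq Q \subseteq V \setminus X$ and $|X \cup Q| \leq KN$, such that $G[Q]$ has a Hamilton path from $s$ to $p$ for every $p \in P$.
\end{lemma}

\begin{proof}
Let $L$ and $n_0$ be as in Lemma~\ref{lem::hub}, and set
$$
K_0 = 28a + 19aL + 65a(2L+4), \qquad K = \max\{K_0 + 2L + 4,\ n_0\}.
$$
Apply Lemma~\ref{lem::matching}, with $2a$ in place of $a$, to $X \cup \{s\}$ and $P$. Let $T$ be the resulting set and put $B = T \cup \{s\}$. Then $|B|$ is even and $|B| \leq 27aN$.

\medskip
\noindent \textbf{Building a network of hubs.} We add hubs and paths, called \emph{connections}, one at a time. At every stage, $W$ denotes the union of $X$, $B$, and the vertex sets of all hubs and connections added so far. A new hub, and the interior of a new connection, are always taken in $G \setminus W$. The ports of every hub are given the colours $0$, $1$, and $2$, with eight ports of each colour. A port is \emph{free} if no connection ends at it.

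For a set $\Pi$ of ports, let $U(\Pi)$ be the set of vertices whose distance in $G \setminus W$ from $N_G(\Pi) \setminus W$ is at most $L+1$. For $j \in \{1,2\}$, let $F_j$ be the graph whose vertices are the hubs and whose edges are the connections between ports of colour $j$; it will always be a forest. At each step we apply the first applicable rule below, and we stop when none applies.

\begin{enumerate}
\item [(R1)] Suppose that for some colour $j$, some vertex $x \notin W$ lies outside $U(\Pi)$, where $\Pi$ is the set of all free ports of colour $j$. Add a hub obtained by applying Lemma~\ref{lem::hub} to $G \setminus W$ and $x$. We say that this hub has \emph{type} $j$.

\item [(R2)] Suppose that some $b \in B$ is not yet the end of a connection. Add a connection from $b$ to a free port of colour $0$.

\item [(R3)] Suppose that $F_j$ is disconnected for some $j \in \{1,2\}$. Add a connection between free ports of colour $j$ in different components of $F_j$.
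\end{enumerate}

As long as $|W| \leq KN$, the chosen rule can be carried out, and connections can be taken with at most $2L+4$ internal vertices. For (R1) this follows from Lemmas~\ref{lem::basic} and~\ref{lem::hub}. For (R2), the vertex $b$ has a neighbour outside $W$, and this neighbour is close to a free port of colour $0$ since (R1) does not apply.

For (R3), a component of $F_j$ with $r'$ hubs has $8r' - 2(r'-1) > 0$ free ports of colour $j$. Consider the sets $U(\Pi)$, where $\Pi$ is the set of free ports of colour $j$ in one component. They are non-empty, and they cover $V \setminus W$ since (R1) does not apply. As $G \setminus W$ is connected, two of them intersect or are joined by an edge. This gives the required connection.

\medskip
\noindent \textbf{The size of the network.} Consider a stage at which $|W| \leq KN$, and let $r$ be the number of hubs. There are at most $|B| + 2r$ connections, and at most $|B| + 4r$ ports are not free. Call a hub of type $j$ \emph{exhausted} if it has no free port of colour $j$. At most $(|B| + 4r)/8$ hubs are exhausted.

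Let $z$ and $z'$ be free ports of colour $j$ in two different hubs of type $j$, where the hub of $z'$ was added later. Let $W'$ and $x$ be the set and the vertex used in (R1) at that time. The port $z$ was free then, so in $G \setminus W'$ all vertices of $N_G(z) \setminus W'$ are at distance more than $L+1$ from $x$. On the other hand, all vertices of $N_G(z') \setminus W'$ are at distance at most $L+1$ from $x$. Since $W' \subseteq W$, the sets $N_G(z) \setminus W$ and $N_G(z') \setminus W$ are disjoint.

Each such set has more than $\delta/2$ elements, so at most $2N$ hubs of each type are not exhausted. Therefore $r \leq 6N + (|B| + 4r)/8$, that is,
$$
r \leq 12N + |B|/4 \leq 19aN.
$$
Hence there are at most $65aN$ connections, and $|W| \leq K_0 N$. One step adds at most $2L+4$ vertices to $W$, so $|W| \leq KN$ still holds after the next step. By induction, the process can always be continued until no rule applies. The numbers of hubs and connections are bounded, so it does stop. At that point every vertex of $B$ is the end of exactly one connection, and $F_1$ and $F_2$ are spanning trees on the non-empty set of hubs.

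\medskip
\noindent \textbf{Choosing $Q$.} Keep all connections which end at ports of colours $0$ and $1$. They use $|B| + 2(r-1)$ ports, which is an even number. So the number of hubs in which they use an odd number of ports is even. The tree $F_2$ has a subgraph whose vertices of odd degree are exactly these hubs. Keep the connections in this subgraph and discard the rest of $F_2$.

Now every hub has an even number of ports at which no kept connection ends. Pair them up by spare paths. The chain paths, the kept connections, and the chosen spare paths will be called \emph{links}. Every terminal and every vertex of $B$ is an end of exactly one link. Let $Q \subseteq W \setminus X$ be the union of $B$, the comparators, and the vertex sets of the links.

\medskip
\noindent \textbf{Finding the paths.} Fix $p \in P$. Take a perfect matching of $G[T \setminus \{p\}]$, an auxiliary edge $sp$, all links, and one state of each comparator. Together they form a $2$-regular multigraph on $Q$. Choose the states so that its number of cycles is as small as possible.

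If the two paths of some comparator lay on different cycles, then changing its state would merge these cycles. So each comparator lies on a single cycle. Two comparators joined by a link lie on the same cycle. The chain paths and the tree $F_1$ therefore place all comparators on one cycle. Every link has an end in a comparator, so this cycle passes through all of $Q$. Removing the auxiliary edge leaves a Hamilton path of $G[Q]$ from $s$ to $p$.
\end{proof}

\begin{lemma} \label{lem::connected}
For every $a \geq 1$ there exists $K'(a)$ such that, if $G$ is $K'(a)$-robust, then $G \setminus X$ is Hamilton-connected for every $X \subseteq V$ with $|X| \leq aN$.
\end{lemma}

\begin{proof}
Let $K_1 = K(a+11)$ and $K'(a) = K(K_1 + 5)$. Fix $X$ and distinct vertices $x_1, x_2 \notin X$.

Suppose that $|W| \leq \delta/2$. By averaging, for every set $U \subseteq V$ some vertex outside $W$ is adjacent to at least $|U|/(2N)$ vertices of $U$. Choosing such vertices greedily $\lceil 4N \rceil$ times, we find a set of at most $5N$ vertices outside $W$ in which all but at most $e^{-2} n < n/7$ vertices of $G$ have a neighbour. In this way we obtain two disjoint such sets $P_1, P_2 \subseteq V \setminus (X \cup \{x_1, x_2\})$.

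Apply Lemma~\ref{lem::flexible} to $X \cup P_2 \cup \{x_2\}$, $P_1$, and $x_1$, obtaining a set $Q_1$. Then apply it to $X \cup Q_1$, $P_2$, and $x_2$, obtaining a set $Q_2$. Since $|X \cup Q_1 \cup Q_2| \leq K'(a)N < n/10$, the graph $G \setminus (X \cup Q_1 \cup Q_2)$ has a Hamilton cycle $H$, of length more than $2n/7$.

Orient $H$. Some vertex $u_1$ of $H$ has a neighbour $p_1 \in P_1$ while its successor $u_2$ has a neighbour $p_2 \in P_2$. Follow a Hamilton path of $G[Q_1]$ from $x_1$ to $p_1$, move to $u_1$, traverse $H - u_1 u_2$, move from $u_2$ to $p_2$, and follow a Hamilton path of $G[Q_2]$ to $x_2$. This is a Hamilton path of $G \setminus X$.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::main}]
Let $a = K(27)$ and $C = 10 \max\{30, a, K'(a)\}$. Then $G$ is $(C/10)$-robust, and it is Hamilton-connected by Lemma~\ref{lem::connected}. By Lemma~\ref{lem::short}, it remains to show that every even cycle $Z$ of length at most $26N$ belongs to $\mathcal{D}(G)$.

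Let $P$ and $P'$ be the two colour classes of $Z$, and let $st$ be an edge of $G \setminus V(Z)$. Apply Lemma~\ref{lem::flexible} with $X = P' \cup \{t\}$. We obtain a set $A \supseteq P \cup \{s\}$ of size at most $aN$, disjoint from $X$, such that $G[A]$ has a Hamilton path from $s$ to each vertex of $P$. The set $B = V \setminus A$ contains $P' \cup \{t\}$, and $G[B]$ is Hamilton-connected by Lemma~\ref{lem::connected}. Lemma~\ref{lem::telescope} now gives $Z \in \mathcal{D}(G)$.
\end{proof}

\section{Robustly Hamilton-connected graphs which are not Hamilton-generated} \label{sec::sharp}

In this section we prove Theorem~\ref{th::sharp}. As in the non-Hamiltonian tough graphs of Bauer, Broersma, and Veldman~\cite{BBV}, we attach many small pieces to a limited supply of connecting vertices. Here these vertices are arranged in a ring of length $\ell$, and there are $\ell - 1$ more of them than there are pieces. This surplus can be moved freely around the ring to repair deletions. However, a Hamilton cycle which winds an odd number of times around the ring would need a surplus of $\ell$.

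The following piece is what allows the surplus to move.

\begin{lemma} \label{lem::piece}
There is a graph $F$ on $15$ vertices, each labelled left or right, which has a Hamilton path with two left ends and a Hamilton path with two right ends, but no Hamilton path with one end of each kind.
\end{lemma}

\begin{proof}
Take disjoint hexagons $c_0 \ldots c_5$ and $c'_0 \ldots c'_5$ and three further vertices $s, m, t$. Add the edges $sm$, $mt$, $sc_0$, $sc'_0$, $tc_3$, and $tc'_3$. Label $c_2, c_4, c'_1, c'_5$ right, and all other vertices left.

The graph $F \setminus \{s,t\}$ has three components. A Hamilton path must therefore traverse each of them in one piece, with $s$ and $t$ in between. A hexagon has no Hamilton path between opposite vertices, so the middle component is $\{m\}$. If the path uses $sc_0$ and $tc'_3$, then its ends lie in $\{c_1, c_5\}$ and $\{c'_2, c'_4\}$, and both are left. Otherwise it uses $sc'_0$ and $tc_3$, its ends lie in $\{c'_1, c'_5\}$ and $\{c_2, c_4\}$, and both are right. Both cases occur.
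\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::sharp}]
Let $\ell = 100k$, and take indices in $\mathbb{Z}_\ell$. The graph $G$ contains disjoint cliques $J_i$, called \emph{junctions}, with $|J_0| = 2d + 6k + \ell$ and $|J_i| = 2d + 6k$ for $i \neq 0$. For each $i$ it also contains a \emph{block}, made of the following disjoint \emph{pieces}:
\begin{itemize}
\item $2d$ copies of $F$;
\item $6k$ \emph{bars}, where a bar is an edge with one left and one right vertex;
\item in block $0$ only, a non-empty clique $Y$ of left vertices.
\end{itemize}
Join each left vertex of block $i$ to all of $J_i$, and each right vertex of block $i$ to all of $J_{i+1}$. There are no other edges. Without $Y$ there are $\ell(32d + 18k + 1) < n$ vertices, and we choose $|Y|$ to make the total $n$. Clearly $\delta(G) \geq d$. The number of pieces is $g = \ell(2d + 6k) + 1$, and the junctions have $g + \ell - 1$ vertices in total.

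\medskip
\noindent \textbf{$G$ is not Hamilton-generated.} Let $R_i$ be the set of edges between block $i$ and $J_{i+1}$, and let $H$ be a Hamilton cycle. The edges leaving any block or junction form a cut, so the numbers $|E(H) \cap R_i|$ all have the same parity. Suppose that they are odd.

Deleting the junctions from $H$ leaves at most $g + \ell - 1$ paths, each inside a piece. If every piece of block $i$ were covered by a single path, then by Lemma~\ref{lem::piece} each copy of $F$ would contribute $0$ or $2$ edges to $E(H) \cap R_i$. The clique $Y$ would contribute none, and each of the $6k$ bars would contribute one. The total would be even. So every block has a piece covered by at least two paths, and there are at least $g + \ell$ paths, a contradiction.

Thus every member of $\mathcal{C}_n(G)$ meets $R_0$ in an even number of edges. But one vertex from each junction and one bar from each block form a cycle of even length $3\ell$ with exactly one edge in $R_0$.

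\medskip
\noindent \textbf{$G$ is $k$-Hamilton-connected.} Let $|S| \leq k$, let $x, y \notin S$ be distinct, and put $S' = S \cup \{x,y\}$, so that $|S'| \leq 3k$. The \emph{home} of a vertex is the index of the junction which contains it or to which it is joined. A copy of $F$ or a bar is \emph{intact} if it is disjoint from $S'$. Fix a shortest arc of the ring between the homes of $x$ and $y$; it passes through at most $\ell/2$ blocks. In every block, designate $d$ copies of $F$ as left and the other $d$ as right.

We cover the vertices of the blocks outside $S'$ by disjoint paths as follows.
\begin{itemize}
\item The set $Y \setminus S'$, if non-empty, is covered by one path.
\item Each intact copy of $F$ is covered by a Hamilton path whose ends are on its designated side.
\item Each remaining vertex of a copy of $F$ or a bar which is not intact forms a path by itself.
\item Each intact bar forms a path, except that in each block at most one is \emph{broken} into two single vertices. This is done so that the number of unbroken intact bars is odd precisely in the blocks of the arc.
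\end{itemize}
A bar is broken only in blocks which lie on the arc or meet $S'$, so at most $53k$ bars are broken. Every block retains an unbroken intact bar.

Form a multigraph $M$ on $\mathbb{Z}_\ell$ with one edge (possibly a loop) for each of these paths, joining the homes of its ends. Add one more edge $e^*$ joining the homes of $x$ and $y$. Then $M$ is connected and all its degrees are even. Define the \emph{excess} of $i$ to be the integer $\deg_M(i)/2 - |J_i \setminus S'|$. The sum of the excesses is at most
$$
(g + 13 \cdot 3k + 53k + 1) - (g + \ell - 1 - 3k) = 2 - 5k < 0.
$$

If nothing were deleted or broken and $e^*$ were absent, then no excess would be positive. Compared with that situation, $M$ has at most $14 \cdot 3k + 2 \cdot 53k + 1$ new edges, and the junctions have lost at most $3k$ vertices. Hence the positive excesses add up to at most $152k$.

Changing an intact left copy of $F$ in block $i$ into a right one moves a loop of $M$ from $i$ to $i+1$. Doing this in consecutive blocks moves one unit of excess from any index to any other, using at most one copy per block. Each block has at least $d - 3k > 152k$ intact left copies. So we can move units from positive to negative excesses until no excess is positive.

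Now take an Euler tour of $M$. It passes through $i$ exactly $\deg_M(i)/2$ times, and $1 \leq \deg_M(i)/2 \leq |J_i \setminus S'|$. Split the clique $J_i \setminus S'$ into this many non-empty paths, and use one for each passage through $i$. Replace each edge of $M$ other than $e^*$ by the path it represents, and replace $e^*$ by the two ends $x$ and $y$. The result is a Hamilton path of $G \setminus S$ from $x$ to $y$.
\end{proof}

\section{Randomly perturbed graphs and pseudorandom graphs} \label{sec::applications}

We first deduce Corollary~\ref{cor::perturbed} from Theorem~\ref{th::main}. That $\omega(1)$ random edges provide the required connectivity is due to Bohman, Frieze, Krivelevich, and Martin~\cite{BFKM}; we include the short argument.

\begin{proof} [Proof of Corollary~\ref{cor::perturbed}]
Let $k = \lceil C/\gamma \rceil$ and $t = 1/\gamma - 1/2$. Let $K$, and hence $n$, be large in terms of $\gamma$. Let $G'$ be obtained from a graph as in the first assertion by deleting at most $k$ vertices, and suppose that $G' \setminus Y$ is disconnected.

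If $|Y| > t\gamma^2 n$, then $G' \setminus Y$ has at most $\gamma^2 n < |Y|/t$ components, by the bound on the independence number. Otherwise $|Y| \leq (\gamma - \gamma^2/2)n$, so every component has at least $\gamma^2 n/3$ vertices. There are then at most $3/\gamma^2 \leq (K-k)/t \leq |Y|/t$ components. Thus $G'$ is $t$-tough. Since $\delta(G') \geq \gamma n - k > n/(t+1)$, it is Hamiltonian by Theorem~\ref{th::tough}. The first assertion follows from Theorem~\ref{th::main}.

For the second, we need only check that $H \cup G$ is a.a.s. $K$-connected. Starting from $H$, repeatedly delete a set of fewer than $K$ vertices which disconnects some component. While at most $\gamma n/2$ vertices have been deleted, all components have more than $\gamma n/2$ vertices. So the process stops within $2/\gamma$ steps, leaving at most $2/\gamma$ components, each $K$-connected and of linear size. A.a.s. $G$ contains a matching of size $K$ between every two of them. Each deleted vertex has at least $K$ neighbours in their union. Hence $H \cup G$ is a.a.s. $K$-connected.
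\end{proof}

The same argument recovers the theorem of~\cite{HK2} on perturbing an arbitrary graph $H$ with $\delta(H) \geq \gamma n$. Indeed, if $np$ is at least a large constant, then $\mathbb{G}(n,p)$ itself a.a.s. has independence number at most $\gamma^2 n$.

We turn to the criterion for sparse graphs. For a function $w : E(G) \to \mathbb{F}_2$ and a subgraph $Z$, write $w(Z)$ for the sum of $w$ over the edges of $Z$.

\begin{proof} [Proof of Theorem~\ref{th::halves}]
Put $\Gamma = G[A,B]$, and note that $\delta(\Gamma) \geq 4$. Two disjoint edges of $\Gamma$, together with suitable Hamilton paths of $G[A]$ and $G[B]$, form a Hamilton cycle $H_0$ of $G$. Let $w : E(G) \to \mathbb{F}_2$ vanish on $\mathcal{D}(G)$, so that $w$ takes the same value $c$ on all Hamilton cycles. By duality, it suffices to show that $w$ vanishes on $\mathcal{C}^{\mathrm{ev}}(G)$. We may add the indicator of any cut to $w$, as this does not change its values on $\mathcal{C}(G)$.

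We first claim that $w$ vanishes on all cycles of $\Gamma$. If not, let $Z$ be a shortest cycle of $\Gamma$ with $w(Z) = 1$. Then $Z$ has no chord in $\Gamma$. Also, no vertex outside $Z$ has three $\Gamma$-neighbours on $Z$: they would split $Z$ into three arcs of length at least $2$, making $Z$ a sum of three shorter cycles. Since $\delta(\Gamma) \geq 4$, it follows that $\Gamma \setminus V(Z)$ contains an edge. By Lemma~\ref{lem::telescope} we have $Z \in \mathcal{D}(G)$, a contradiction. So the restriction of $w$ to $\Gamma$ is a cut of $\Gamma$. After adding the corresponding cut of $G$, we may assume that $w$ is zero on every edge of $\Gamma$.

Next, let $v \in A$, let $a_0, a_1 \in A$ be distinct neighbours of $v$, and let $b_0 \in B$ be a neighbour of $v$. For each unordered pair $\{a, a'\} \subseteq A \setminus \{v\}$, fix a Hamilton path of $G[A \setminus \{v\}]$ with these ends, and let $\varphi(a,a')$ be the value of $w$ on it. Similarly, for $b \in B \setminus \{b_0\}$, let $\psi(b)$ be the value of $w$ on a fixed Hamilton path of $G[B]$ from $b_0$ to $b$.

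Let $i \in \{0,1\}$ and let $ab$, with $a \in A$, be an edge of $\Gamma \setminus \{v, a_i, b_0\}$. The path $b_0 v a_i$, the edge $ab$, and two of the fixed paths form a Hamilton cycle. Therefore
$$
w(va_i) + \varphi(a_i, a) + \psi(b) = c.
$$
As $\Gamma \setminus \{v, a_i, b_0\}$ is connected, $\psi$ is constant. Taking $a = a_{1-i}$ for both values of $i$ now gives $w(va_0) = w(va_1)$. Since $G[A]$ is connected, $w$ has a constant value $c_A$ on its edges. By symmetry, $w$ has a constant value $c_B$ on the edges of $G[B]$.

Finally, choose a path $a u v b$ in $\Gamma$ with $a, v \in A$, and an edge $a'b'$ of $\Gamma$ disjoint from it, with $a' \in A$. Add Hamilton paths of $G[A \setminus \{v\}]$ from $a$ to $a'$ and of $G[B \setminus \{u\}]$ from $b$ to $b'$. The resulting Hamilton cycle has one edge fewer than $H_0$ inside $A$, and one edge fewer inside $B$. Hence $c_A = c_B$. So $w$ is the sum of a constant function and a multiple of the indicator of the cut $E(\Gamma)$, and it vanishes on $\mathcal{C}^{\mathrm{ev}}(G)$.
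\end{proof}

\begin{proof} [Proof of Corollary~\ref{cor::ndlambda}]
Fix $c \geq 2$ as in Theorem~\ref{th::expander}, and let $\varepsilon$ be small in terms of $c$. Since $G$ has an edge, $\lambda \geq 1$, and so $d \geq 1/\varepsilon$. The expander mixing lemma (see~\cite{AS}) has the following two consequences.
\begin{enumerate}
\item [(a)] Any two disjoint sets of more than $\varepsilon n$ vertices are joined by an edge.
\item [(b)] If every vertex of $X$ has at least $d/4$ neighbours in $Y$, then $|Y| \geq \min\{n/8,\ |X|/(64\varepsilon^2)\}$.
\end{enumerate}
For (b), note that if $|Y| \leq n/8$, then the lemma gives $d|X|/4 \leq d|X|/8 + \varepsilon d \sqrt{|X||Y|}$.

Partition $V(G)$ into $A$ and $B$ uniformly at random. A given vertex has fewer than $d/3$ neighbours in one of the parts with probability at most $2e^{-d/36}$. Each of these events is mutually independent of all but at most $d^2$ of the others. By the local lemma~\cite{AS}, there is a partition for which none of them occurs. Counting edges gives $|A|, |B| \geq n/3$.

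Let $U$ be obtained from $A$ or $B$ by deleting at most one vertex. Then $m := |U| \geq n/4$ and $\delta(G[U]) \geq d/4$. We check that $G[U]$ is a $c$-expander. The condition on pairs of large sets follows from (a). Let $X \subseteq U$ with $|X| < m/(2c)$. If $|X| \leq \varepsilon n$, then (b) gives $|X \cup N_{G[U]}(X)| \geq (c+1)|X|$. Otherwise (a) gives $|N_{G[U]}(X)| \geq m - |X| - \varepsilon n \geq m/2 \geq c|X|$. By Theorem~\ref{th::expander}, both $G[A]$ and $G[B]$ are $1$-Hamilton-connected.

Delete at most three vertices from $G[A,B]$. The minimum degree remains at least $d/4$. Applying (b) to both sides of a component shows that each side has at least $n/8$ vertices. By (a), there is only one component. Thus $G[A,B]$ is $4$-connected, and Theorem~\ref{th::halves} applies.
\end{proof}

\section{Concluding remarks and open problems} \label{sec::open}

Theorem~\ref{th::main} has a polyhedral consequence. Let $G$ satisfy its hypothesis and have $m$ edges. The differences of the incidence vectors of Hamilton cycles span, modulo $2$, the space $\mathcal{D}(G) = \mathcal{C}^{\mathrm{ev}}(G)$ of dimension $m - n$. Their rank over $\mathbb{R}$ is therefore at least $m - n$. Since $G$ is connected and non-bipartite, the $n$ degree equations are independent. Hence the convex hull of the Hamilton cycles of $G$ has dimension exactly $m - n$, and every linear equation satisfied by all Hamilton cycles follows from the degree equations.

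The main question we leave open is whether Theorem~\ref{th::main} has a local analogue for sparse graphs. Fix $\varepsilon > 0$, and let $G$ have large minimum degree (say, at least a large power of $\log n$). Suppose that $G \setminus S$ is Hamiltonian for every set $S$ containing at most an $\varepsilon$-fraction of each neighbourhood. Must $G$ be Hamilton-generated? Our proof of Lemma~\ref{lem::flexible} bounds the size of $Q$, but does not prevent $Q$ from concentrating in a single neighbourhood.

We have also not settled the remaining question of~\cite{HK2}, on random regular graphs of degree as small as $4$. Theorem~\ref{th::halves} cannot reach that case, since its hypothesis forces the minimum degree to be at least $8$.

\end{document}
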